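\documentclass[reprint,amsmath,amssymb,aps,prb,floatfix,nofootinbib]{revtex4-2}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Particle--hole symmetry breaking in the disordered quantum breakdown model\\ at arbitrary mode ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorous upper and lower bounds on the quenched free energy of the disordered two-site quantum breakdown model with many modes per site.
The bounds hold at every temperature and every ratio $r$ of the mode numbers.
They determine the free energy up to an error exponentially small in the number $s$ of fermions produced per conversion.
We use them to prove that particle--hole symmetry is spontaneously broken at low temperature for all $r>0$ and all odd $s\geq3$.
For $s\geq11$, we prove that a first-order transition occurs at every $r$, and we obtain its temperature at large $s$ uniformly in $r$.
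We also show that the occupation imbalance survives in the breakdown chain.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The quantum breakdown model is a chain of fermions in which one particle converts into several particles on the next site~\cite{lian}.
It was proposed as a quantum description of dielectric breakdown, and its all-to-all variants have since been used to study exact spectra and chaos~\cite{guankatsura,kawabata}.

Guan recently found that a disordered two-site version breaks particle--hole symmetry spontaneously~\cite{guan}.
This model has two parameters, the ratio $r$ of the mode numbers on the two sites and the number $s$ of fermions produced per conversion.
For $s^2r\ll1$, a constant self-energy approximation to the Schwinger--Dyson equations gives an explicit free energy.
Its order parameter is continuous for $s\leq9$ and jumps for $s\geq11$.
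Outside this regime, the evidence is numerical and covers $s\leq13$ over a finite range of $r$.
The analysis also assumes that the averaged partition function describes a typical sample, and it leaves open whether the imbalance survives in the chain.

Similar transitions are known from the Schwinger--Dyson equations of coupled Sachdev--Ye--Kitaev (SYK) models~\cite{haldarshenoy,kim}.
For the model of Ref.~\cite{haldarshenoy}, Haldar, Tavakol, and Scaffidi constructed a coupled-cluster state whose energy agrees with the ground-state energy within numerical accuracy~\cite{hts}.
On the rigorous side, the ground-state energy~\cite{ho,bkm,he} and the free energy~\cite{ackk,gpsz,he} of the Majorana SYK model are now understood.
The solution at all temperatures in Ref.~\cite{he} uses the uniqueness of the Schwinger--Dyson solution, which fails in a broken phase.
We know of no earlier proof of symmetry breaking in the breakdown model or in these coupled models.

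Here we work directly with the Hamiltonian of a typical sample.
We write it as $A+A^\dagger$, where $A^\dagger$ performs one conversion, and bound all singular values of $A$ by a recursion in the particle number.
This gives a lower bound on the free energy.
A finite-temperature extension of the states of Ref.~\cite{hts} gives an upper bound.
The bounds differ only by terms that contain a high power of the minority occupation, so no expansion in $r$ is needed.

Our main result is the free energy in Eqs.~\eqref{eq:Phi} and \eqref{eq:main}, valid for every $r$ and every temperature.
From the bounds we prove symmetry breaking for all $r$ and $s$, and a first-order transition for all $r$ when $s\geq11$.
We also obtain formulas with error bounds for the ground-state energy, the ground-state order parameter, and the transition temperature.
Finally, we answer the equilibrium question about the chain.

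Section~\ref{sec:model} defines the model and gives the operator relations that replace the Schwinger--Dyson equations.
Section~\ref{sec:sym} recalls the symmetries that we use.
In Sec.~\ref{sec:ssb}, we derive the free-energy bounds and their consequences.
The appendices contain the remaining proofs.

\section{Model}
\label{sec:model}

\subsection{Hamiltonian}

The two sites carry complex fermions $a_1,\ldots,a_{M_a}$ and $b_1,\ldots,b_{M_b}$.
For odd $s\geq3$, the Hamiltonian of Ref.~\cite{guan} is
\begin{equation}
H=\sum_{i}\sum_{j_1<\cdots<j_s}
\bigl(J_{i;j_1\cdots j_s}a_i^\dagger b_{j_1}\cdots b_{j_s}+\mathrm{H.c.}\bigr).
\label{eq:H}
\end{equation}
The couplings are independent circular complex Gaussians of variance $\sigma^2=s!J_s^2/M_b^s$.
We write disorder averages with an overline and set $J_s=1$, $M=M_b$, $q=s+1$, and $\beta=1/T$.
The limit $M\to\infty$ is always taken first, with $s$ fixed and $M_a/M\to r>0$.
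Energies will be measured against the scale
\begin{equation}
\Lambda=\min\bigl\{r,\sqrt{r/s}\,\bigr\}.
\end{equation}

It is convenient to describe the first site by its holes, $c_i=a_i^\dagger$.
We denote any of the annihilation operators $c_i,b_j$ by $d_l$.
Then
\begin{equation}
H=A+A^\dagger,\quad A=\sum_\alpha J_\alpha d_\alpha,\quad
d_\alpha=c_ib_{j_1}\cdots b_{j_s},
\label{eq:A}
\end{equation}
where $\alpha=\{i,j_1,\ldots,j_s\}$ labels a term.
The $d_\alpha$ commute with each other because $q$ is even.

Let $N_c$ and $N_b$ be the number operators.
We use $\nu=N_c/M_a$ and $n=N_b/M$ both for the fillings and for their values, and define
\begin{subequations}
\begin{align}
w&=r(1-\nu)(1-n)^s,\qquad w'=r\nu n^s,\\
\delta&=rn^{s-1}[(1-\nu)n+s\nu]\leq srn^{s-1}.
\label{eq:delta}
\end{align}
\end{subequations}
The functions $w$ and $w'$ measure the phase space for a conversion and for its reverse, since $\overline{AA^\dagger}=Mw+o(M)$ and $\overline{A^\dagger A}=Mw'+o(M)$.
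The function $\delta$ increases with both $\nu$ and $n$.

\subsection{Operator relations}
\label{sec:relations}

Let $D_l$ be the operator obtained from the terms of $A$ that contain $d_l$ by moving $d_l$ to the left and deleting it.
It anticommutes with $d_l$, and
\begin{equation}
\sum_{l\in c}d_lD_l=A,\qquad \sum_{l\in b}d_lD_l=sA.
\label{eq:euler}
\end{equation}
In Appendix~\ref{app:conc}, we prove that
\begin{subequations}
\label{eq:relations}
\begin{align}
&AA^\dagger\doteq A^\dagger A-\sum_lD_l^\dagger D_l+M(w+\delta),
\label{eq:comm}\\
&\sum_{l\in c}\{D_l,D_l^\dagger\}\doteq Mr[(1-n)^s+n^s],
\label{eq:antic}\\
&\sum_{l\in b}\{D_l,D_l^\dagger\}\doteq Msr[(1-\nu)(1-n)^{s-1}+\nu n^{s-1}].
\label{eq:antib}
\end{align}
\end{subequations}
Here $\doteq$ means equality up to an operator of norm $o(M)$, with probability tending to one.
These relations therefore apply to all states of a typical sample at once.

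They first give a bound on the energy at fixed filling.
For any state, the Cauchy--Schwarz inequality applied to the two orderings in Eq.~\eqref{eq:euler} gives
\begin{align}
|\langle A\rangle|^2&\leq\langle M_a-N_c\rangle\sum_{l\in c}\langle D_l^\dagger D_l\rangle,\nonumber\\
|\langle A\rangle|^2&\leq\langle N_c\rangle\sum_{l\in c}\langle D_lD_l^\dagger\rangle.
\label{eq:CS}
\end{align}
We divide by the prefactors and add the two lines, and then do the same for the $b$ modes.
This use of the anticommutator follows the sum-of-squares bound of Hastings and O'Donnell~\cite{ho}, with the dependence on the fillings retained.

Set $\varepsilon=2|\langle A\rangle|/M\geq|\langle H\rangle|/M$ and $u=\langle N_c\rangle/M$.
For a state whose $b$ filling lies in a narrow window around $n$, we find
\begin{subequations}
\label{eq:energy}
\begin{align}
\varepsilon^2&\leq4u(r-u)[(1-n)^s+n^s],
\label{eq:energyc}\\
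\varepsilon^2&\leq\frac{4n(1-n)}{s}[(r-u)(1-n)^{s-1}+un^{s-1}].
\label{eq:energyb}
\end{align}
\end{subequations}
The corrections vanish when $M\to\infty$ and the window shrinks.
For $n\leq1/2$, the right-hand sides are at most $2r^2(1-n)^s$ and $2(r/s)(1-n)^s$, respectively.
Hence
\begin{equation}
\varepsilon\leq\sqrt2\,\Lambda(1-n)^{s/2}.
\label{eq:simple}
\end{equation}

\section{Symmetries}
\label{sec:sym}

\subsection{Weighted \texorpdfstring{$U(1)$}{U(1)} symmetry}

The operator $A^\dagger$ raises $N_c$ by one and $N_b$ by $s$, so $N_b-sN_c$ is conserved.
Each charge sector is a ladder of subspaces $\mathcal H_0,\mathcal H_1,\ldots$ with
\begin{equation}
(N_c,N_b)=(N_c^0+k,\,N_b^0+sk)\quad\text{on }\mathcal H_k.
\end{equation}
The operator $A$ maps $\mathcal H_k$ to $\mathcal H_{k-1}$ and annihilates $\mathcal H_0$.
A rung with fillings $(\nu,n)$ has dimension $e^{M[rS(\nu)+S(n)]+o(M)}$.
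Here and below,
\begin{align}
S(p)&=-p\ln p-(1-p)\ln(1-p),\nonumber\\
I(p)&=\ln2-S(p).
\end{align}

\subsection{Particle--hole symmetry}

For every sample, $H$ is invariant under the antiunitary map $a_i\to(-1)^{s(s+1)/2}a_i^\dagger$, $b_j\to b_j^\dagger$~\cite{guan}.
This map exchanges $A$ with $A^\dagger$ and sends $(\nu,n)$ to $(1-\nu,1-n)$.
It is therefore enough to study $n\leq1/2$.

\section{Spontaneous particle--hole symmetry breaking}
\label{sec:ssb}

\subsection{Order parameter}

The order parameter is $\hat m=1-2N_b/M$.
For a relatively open interval $W\subset[-1,1]$, we define
\begin{equation}
F_M(T,W)=\min_\omega\,[\Tr\omega H-TS_{\mathrm{vN}}(\omega)].
\label{eq:FM}
\end{equation}
The minimum is over density matrices supported on $\hat m\in W$, and $S_{\mathrm{vN}}$ is the von Neumann entropy.
The sample-to-sample fluctuations of $F_M$ are $O(1)$ (Appendix~\ref{app:self}).
The quenched free energy per $b$ mode at fixed $m$ is
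\begin{equation}
\F(T,m)=\sup_{W\ni m}\,\lim_{M\to\infty}\overline{F_M(T,W)}/M,
\label{eq:Fdef}
\end{equation}
where $W$ has rational endpoints.
We do not assume that the limits exist.
Since $\overline{F_M}/M$ is bounded and uniformly Lipschitz in $T$, any sequence of sizes has a subsequence along which they all exist.
Every statement below holds for every such subsequence.
The function $\F$ is even and lower semicontinuous in $m$, and it is nonincreasing and Lipschitz in $T$.

In the presence of a symmetry-breaking term $-hM\hat m$, the free energy per $b$ mode is
\begin{equation}
f(T,h)=\min_m[\F(T,m)-hm],
\label{eq:legendre}
\end{equation}
as shown in Appendix~\ref{app:self}.
The spontaneous order parameter $m_*(T)=-\partial_hf(T,0^+)$ of Ref.~\cite{guan} is thus the largest minimizer of $\F(T,\cdot)$.

\subsection{Free energy at arbitrary \texorpdfstring{$r$}{r}}
\label{sec:free}

We fix $m$ and set $n=(1-|m|)/2$.
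The relevant states arise from a thermal background with fillings $(p_c,p_b)$ through $xM$ conversions.
Their fillings and their entropy are
\begin{align}
&\nu=p_c+x/r,\qquad n=p_b+sx,\nonumber\\
&\mathcal S=rS(p_c)+S(p_b).
\label{eq:param}
\end{align}
At fixed $n$, the admissible parameters are $0\leq p_c\leq1$ and $0\leq x\leq\min\{r(1-p_c),n/s\}$.
They satisfy $rx\leq\Lambda^2$.

To obtain a lower bound, we return to Eq.~\eqref{eq:comm}.
For $\psi\in\mathcal H_k$ with $k\geq1$, we take the inner product of Eq.~\eqref{eq:euler} acting on $\psi$ with $A\psi\in\mathcal H_{k-1}$.
The Cauchy--Schwarz inequality then gives, on $\mathcal H_k$,
\begin{align}
&\sum_lD_l^\dagger D_l\geq\Gamma_kA^\dagger A,\nonumber\\
&\Gamma_k=\frac1{M_a-N_c+1}+\frac{s^2}{M-N_b+s}.
\end{align}
Let $w_k$ and $\delta_k$ be the values of $w$ and $\delta$ on $\mathcal H_k$.
Bernoulli's inequality gives
\begin{align}
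\frac{w_k}{w_{k-1}}
&=\Bigl(1-\frac1{M_a-N_c+1}\Bigr)\Bigl(1-\frac s{M-N_b+s}\Bigr)^s\nonumber\\
&\geq1-\Gamma_k.
\end{align}
Equation~\eqref{eq:comm} therefore implies the operator inequality
\begin{equation}
AA^\dagger\leq\frac{w_k}{w_{k-1}}A^\dagger A+M(w_k+\delta_k+o_M)
\label{eq:recursion}
\end{equation}
on $\mathcal H_k$, where $o_M\geq0$ tends to zero and is the same for all rungs.
For $k=0$, the first term is absent.

Inductive arguments in the particle number are known to bound the largest eigenvalue of a pair operator~\cite{yang,christiansen}.
At finite temperature, we need the whole spectrum.
Let $\lambda_j(k)$ be the $j$th largest eigenvalue of $A^\dagger A$ on $\mathcal H_k$, extended by zero for $j>\dim\mathcal H_k$.
The eigenvalues of $AA^\dagger$ on $\mathcal H_k$ are then $\lambda_j(k+1)$.
By the min--max principle,
\begin{equation}
\lambda_j(k+1)\leq\frac{w_k}{w_{k-1}}\lambda_j(k)+M(w_k+\delta_k+o_M).
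\end{equation}
Let $k_j$ be the first rung with $\dim\mathcal H_{k_j}\geq j$.
The rank of $A$ on this rung is less than $j$, so $\lambda_j(k_j)=0$.
Since $w_k$ decreases and $\delta_k$ increases with $k$, induction gives
\begin{equation}
\lambda_j(k+1)\leq(k+1-k_j)M(w_k+\delta_k+o_M)
\label{eq:singular}
\end{equation}
for all $k\geq k_j$.
We now group the indices $j$ by $x=(k-k_j)/M$.
Each group contains at most $\dim\mathcal H_{k_j}=e^{M\mathcal S+o(M)}$ singular values, each at most $M\sqrt{x(w+\delta)}+o(M)$.
There are $O(M^3)$ groups in total.

The polar decomposition of $A$ gives $H\geq-|A|-|A^\dagger|$, where $|A|=(A^\dagger A)^{1/2}$.
Both $|A|$ and $|A^\dagger|$ commute with $\hat m$.
Applying the Gibbs variational principle to each of them, we obtain
\begin{equation}
F_M\geq-\frac T2\ln\Tr_We^{2\beta|A|}-\frac T2\ln\Tr_We^{2\beta|A^\dagger|},
\end{equation}
with the traces restricted to $\hat m\in W$.
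Bounding each trace by its largest group yields
\begin{equation}
\F(T,m)\geq\min_{p_c,x}\bigl[-2\sqrt{x(w+\delta)}-T\mathcal S\bigr].
\label{eq:lower}
\end{equation}

For the upper bound, we apply a superposition of powers $A^{\dagger k}$ with $k\simeq xM$ to the maximally mixed state with fillings $(p_c,p_b)$.
For $p_c=p_b=0$, this is a number-projected form of the coupled-cluster state of Ref.~\cite{hts}.
In Appendix~\ref{app:trial}, we evaluate its energy and bound its entropy through the purity.
For all admissible parameters with $w>0$, the result is
\begin{equation}
\F(T,m)\leq-2\sqrt{xw}-T\mathcal S+2Tx\ln\bigl(1+\sqrt{w'/w}\bigr).
\label{eq:upper}
\end{equation}
Both bounds extend to $T=0$ by continuity.
The choice $x=0$, $p_c=1/2$ gives in particular
\begin{equation}
\min_m\F(T,m)\leq-T(1+r)\ln2.
\label{eq:mixed}
\end{equation}

Equations~\eqref{eq:lower} and \eqref{eq:upper} have the common leading part
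\begin{align}
\Phi(T,m)=\min_{p_c,x}\Bigl\{&-2\sqrt{x[r(1-p_c)-x](1-n)^s}\nonumber\\
&-T[rS(p_c)+S(n-sx)]\Bigr\}.
\label{eq:Phi}
\end{align}
By Eq.~\eqref{eq:delta}, the lower bound differs from $\Phi$ by at most $2\sqrt{x\delta}\leq2\sqrt s\,\Lambda n^{(s-1)/2}$.

To compare the upper bound with $\Phi$, we take a minimizer in Eq.~\eqref{eq:Phi} and distinguish three cases.
If $Tx<\sqrt{xw}$, the last term in Eq.~\eqref{eq:upper} is at most $2\sqrt{xw'}$.
If $w\leq e^2w'$, we use $x=0$ and $p_c=1/2$ instead.
This does not lower the entropy and costs an energy $2\sqrt{xw}\leq2e\sqrt{xw'}$.
In the remaining case, we use $x=0$ at the same $\nu$ and $n$.
By concavity of $S$, the entropy grows by at least $x\ln(w/w')\geq2x$, which compensates the lost energy because $Tx\geq\sqrt{xw}$.

Since $xw'\leq\Lambda^2n^{s-1}/2$ and $\sqrt2e<4$, we arrive at our main result.
For all $r>0$, odd $s\geq3$, $T\geq0$, and $|m|\leq1$,
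\begin{equation}
-2\sqrt s\,\Lambda n^{\frac{s-1}2}\leq\F(T,m)-\Phi(T,m)\leq4\Lambda n^{\frac{s-1}2}.
\label{eq:main}
\end{equation}
The ground-state energy is at least of order $\Lambda/\sqrt s$ in magnitude, as shown next.
Relative to it, the error is $O(s2^{-s/2})$ uniformly in $r$, $T$, and $m$, and it is much smaller at large $|m|$.

\subsection{Symmetry breaking at low temperature}
\label{sec:low}

Equation~\eqref{eq:simple} and the dimensions of the rungs give a second lower bound,
\begin{equation}
\F(T,m)\geq-\sqrt2\,\Lambda(1-n)^{s/2}-T[r\ln2+S(n)],
\label{eq:lower2}
\end{equation}
which is useful near half filling.
At $T=0$, Eq.~\eqref{eq:upper} with $p_c=0$ gives $\F(0,m)\leq-\varepsilon_0(n)$, where
\begin{equation}
\varepsilon_0(n)=2\sqrt{x_0(r-x_0)(1-n)^s},\quad x_0=\min\Bigl\{\frac ns,\frac r2\Bigr\}.
\end{equation}
Choosing $n=\min\{sr,1\}/(s+2)$, we find
\begin{equation}
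\max_n\varepsilon_0(n)\geq2\sqrt{\gamma_s}\,\Lambda,\qquad
\gamma_s=\frac{(s+1)^{s+1}}{(s+2)^{s+2}}.
\label{eq:gamma}
\end{equation}
We have $\gamma_s\geq1/[e(s+2)]$.
Since $\gamma_s$ is the maximum of $t(1-t)^{s+1}$, we also have
\begin{equation}
\gamma_s\geq\tfrac15\bigl(\tfrac45\bigr)^{s+1}>1.31\times2^{-s-1},\qquad s\geq3.
\label{eq:margin}
\end{equation}
Thus $2\sqrt{\gamma_s}\Lambda$ exceeds the bound $2^{(1-s)/2}\Lambda$ on the energy gain at half filling.
Comparing Eqs.~\eqref{eq:lower2} and \eqref{eq:gamma} shows that $m=0$ is not a minimizer at low temperature.
For every $r>0$ and every odd $s\geq3$, we conclude that
\begin{equation}
m_*(T)>0\quad\text{for}\quad
T<\frac{2\sqrt{\gamma_s}-2^{(1-s)/2}}{(1+r)\ln2}\,\Lambda.
\label{eq:ssb}
\end{equation}
Appendix~\ref{app:high} shows that $m_*(T)=0$ at sufficiently high temperature.
A symmetry-breaking transition at a finite, nonzero temperature therefore exists for all $r$ and $s$.

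At zero temperature, Eq.~\eqref{eq:energy} locates the minimum more precisely.
With $\theta=n/(1-n)\leq1$, it gives
\begin{equation}
\varepsilon_0(n)\leq-\F(0,m)\leq\varepsilon_0(n)\sqrt{1+\theta^{s-1}}.
\label{eq:ground}
\end{equation}
Indeed, if $x_0=r/2$ or $u\leq x_0$, Eq.~\eqref{eq:energyc} gives $\varepsilon^2\leq\varepsilon_0^2(1+\theta^s)$.
Otherwise $u>x_0=n/s$.
The right-hand side of Eq.~\eqref{eq:energyb} does not increase with $u$, so we evaluate it at $u=x_0$ and use $x_0\leq r-x_0$.

The function $\ln\varepsilon_0^2$ is the sum of $s\ln(1-n)$ and a concave function.
It therefore lies at least $s(n-n_0)^2/2$ below its maximum, which is attained at
\begin{equation}
n_0=\frac{2sr}{2+qsr+\sqrt{4-4sr+(qsr)^2}}<\frac1{s+1}.
\label{eq:n0}
\end{equation}
By Eqs.~\eqref{eq:lower2} and \eqref{eq:gamma}, every minimizer of $\F(0,\cdot)$ satisfies $(1-n)^s\geq2\gamma_s$, and hence
\begin{equation}
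\theta^{s-1}\leq\kappa_s\equiv\bigl[(2\gamma_s)^{-1/s}-1\bigr]^{s-1}.
\end{equation}
Equation~\eqref{eq:ground} then gives, for every $r$ and every minimizer $m$,
\begin{subequations}
\begin{align}
&\varepsilon_0(n_0)\leq-f(0,0)\leq\varepsilon_0(n_0)\sqrt{1+\kappa_s},\\
&\bigl||m|-(1-2n_0)\bigr|\leq\sqrt{8\kappa_s/s}.
\label{eq:m0}
\end{align}
\end{subequations}
Here $\kappa_5<0.09$, $\kappa_7<0.006$, and $\kappa_9<0.0002$, and $\kappa_s$ decays faster than exponentially.

For small $r$, Eq.~\eqref{eq:n0} gives $1-2n_0\simeq1-sr$, consistent with the minima slightly inside $m=\pm1$ seen numerically in Ref.~\cite{guan}.
For $r\to\infty$, Eq.~\eqref{eq:energyb} gives $\varepsilon^2\leq4(r/s)n(1-n)^s$, which agrees with $\varepsilon_0(n)^2$ to leading order.
This limit is therefore solved exactly for each $s\geq3$:
\begin{equation}
\frac{f(0,0)}{\sqrt r}\to-2\sqrt{\frac{s^{s-1}}{(s+1)^{s+1}}},\qquad
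m_*(0)\to\frac{s-1}{s+1}.
\end{equation}

At $r=1/s$, we have $n_0=1/(q+1)$, and our trial energy reduces to that of Ref.~\cite{hts}.
The lower bound shows that it is accurate even for $s=3$.
At $r=1/3$, we use Eq.~\eqref{eq:energyc} if $3u\leq n$ and Eq.~\eqref{eq:energyb} otherwise.
With $t=\min\{3u,n\}$, both give $9\varepsilon^2/4\leq t(1-t)[1-3t(1-t)]\leq1/12$.
Hence $0.1908<-f(0,0)<0.1925$ at this point.

\subsection{First-order transition}
\label{sec:first}

A jump of the order parameter follows if some intermediate value of $|m|$ is never an equilibrium value.
In Appendix~\ref{app:jump}, we compare Eq.~\eqref{eq:lower} at $|m|=3/5$ with trial states that have the same $p_c$.
The ratio $r$ drops out of this comparison.
For all odd $s\geq11$, $r>0$, and $T\geq0$, we obtain
\begin{equation}
\F(T,\pm3/5)>\min_m\F(T,m).
\label{eq:gap}
\end{equation}

For $s\geq11$, the first inequality in Eq.~\eqref{eq:margin} gives $2\gamma_s\geq(2/3)^s$ and hence $\kappa_s\leq2^{-10}$.
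By Eq.~\eqref{eq:m0}, all minimizers at $T=0$ then have $|m|>3/5$.
At high temperature, the only minimizer is $m=0$.
Thus $m_*(T)$ passes from above $3/5$ to zero without taking the value $3/5$, and it must be discontinuous.

Consider the set of temperatures that have a minimizer with $|m|>3/5$, and the corresponding set for $|m|<3/5$.
Both are closed by lower semicontinuity and Eq.~\eqref{eq:gap}.
They are nonempty and cover $[0,\infty)$, so they share a temperature $T_{\mathrm c}>0$, at which two phases with different $|m|$ coexist.
The model therefore has a first-order transition for every $r>0$ and every odd $s\geq11$.
The small-$r$ analysis of Ref.~\cite{guan} finds no jump for $s\leq9$, which indicates that this threshold is optimal for a statement about all $r$.

To locate the transition, we equate the leading terms of Eq.~\eqref{eq:upper} at $p_b=0$ with Eq.~\eqref{eq:mixed}.
This defines
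\begin{equation}
T_1(r)=\max_{p_c,x}\frac{2\sqrt{x[r(1-p_c)-x](1-sx)^s}}{\ln2+rI(p_c)},
\label{eq:T1}
\end{equation}
where $0\leq x\leq\min\{r(1-p_c),1/s\}$.
Appendix~\ref{app:Tc} shows that every coexistence temperature defined above satisfies
\begin{equation}
T_{\mathrm c}=T_1(r)\bigl[1+O(e^{-s/12})\bigr],
\label{eq:Tc}
\end{equation}
with a constant independent of $r$.
It also shows that the smaller coexisting value of $|m|$ is exponentially small in $s$.
The limiting forms of Eq.~\eqref{eq:T1} are
\begin{equation}
T_1\ln2\simeq
\begin{cases}
r\,[1-(1+s^2/4)r], & r\to0,\\[2pt]
\sqrt{2r\,s^{s-1}/(s+1)^{s+1}}, & r\to\infty.
\end{cases}
\end{equation}
The leading term $r/\ln2$ is the large-$s$ estimate of Ref.~\cite{guan}.
At $s^2r=0.045$, the next term lowers the temperature by about $1.2\%$.
As a consistency check, the Schwinger--Dyson values of the jump temperature tabulated in Ref.~\cite{guan} lie $1.1\%$ and $1.3\%$ below the small-$r$ values for $s=11$ and $13$, respectively.

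\subsection{Beyond two sites}
\label{sec:chain}

We finally consider an open chain of $L$ sites with $M$ modes each and no on-site potentials.
Sites $y$ and $y+1$ interact through an independent copy of Eq.~\eqref{eq:H}, with site $y$ in the role of $a$.
Particle--hole conjugation remains a symmetry when its signs are chosen successively along the chain.
The imbalance $\hat m_y=1-2N_y/M$ thus has zero thermal average, and we detect order through
\begin{equation}
\hat\mu=\frac1L\sum_{y=1}^L\hat m_y^2.
\end{equation}

Exchanging particles and holes on every odd site leaves $\hat\mu$ unchanged.
It brings the Hamiltonian to the form $A+A^\dagger$, where $A=\sum_{y<L}A_y$ contains only annihilation operators.
We now have $\sum_ld_lD_l=qA$, and Eq.~\eqref{eq:CS} with sums over all modes gives
\begin{equation}
4q^2|\langle A\rangle|^2\leq LM\sum_l\langle\{D_l,D_l^\dagger\}\rangle.
\end{equation}
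By Appendix~\ref{app:conc}, each bond contributes the right-hand sides of Eqs.~\eqref{eq:antic} and \eqref{eq:antib}, with $r=1$, to this sum.
By the inequality of arithmetic and geometric means, their total is at most $M[v(\hat m_y)+sv(\hat m_{y+1})]$, where
\begin{equation}
v(m)=\frac{(1+m)^s+(1-m)^s}{2^s}\leq2^{1-s}+m^2.
\end{equation}
With $g=1-1/L$, every state therefore satisfies
\begin{equation}
\frac{\langle H\rangle}{LM}\geq-\sqrt{\frac{2^{1-s}g+\langle\hat\mu\rangle}{q}}-o(1).
\label{eq:chainlower}
\end{equation}

On the other hand, a trial state with $M/[q(q+1)]$ conversions on every bond bounds the ground-state energy by
\begin{equation}
E_0/(LM)\leq-2g\sqrt{\gamma_s/q}+o(1),
\label{eq:chainupper}
\end{equation}
as shown in Appendix~\ref{app:trial}.
In the original variables, its sites alternate between low and high filling.
The Gibbs state has energy at most $E_0+TLM\ln2$, so with probability tending to one,
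\begin{equation}
\sqrt{2^{1-s}g+\langle\hat\mu\rangle}\geq2g\sqrt{\gamma_s}-\sqrt q\,T\ln2-o(1).
\label{eq:chain}
\end{equation}
For $L\geq5$, Eq.~\eqref{eq:margin} turns this into
\begin{equation}
\langle\hat\mu\rangle\geq\frac{2^{1-s}}{100}\quad\text{for}\quad
T\leq\frac{2^{(1-s)/2}}{100\sqrt q\,\ln2},
\end{equation}
because $(1.144g-0.01)^2-g>0.01$ for $4/5\leq g\leq1$.
Neither constant depends on $L$.
For every odd $s\geq3$, a nonzero fraction of the sites therefore develops a spontaneous imbalance at low temperature.

\section{Conclusion and discussion}

We have bounded the quenched free energy of the two-site breakdown model from both sides at arbitrary mode ratio, without using the Schwinger--Dyson equations.
The bounds establish symmetry breaking for all $r$ and $s$ and a first-order transition for all $r$ when $s\geq11$.
They also show that the ordering extends to the chain.

The relation to the small-$r$ theory can be read from Eq.~\eqref{eq:energyc}.
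Its maximum over $u$ is the interaction energy of Ref.~\cite{guan}, which is thus a bound at every $r$.
When $s^2r$ is not small, the produced fermions block further conversions.
Equation~\eqref{eq:Phi} includes this effect by assigning a filling $sx$, but no entropy, to these fermions.
The transition temperature consequently crosses over from a linear to a square-root dependence on $r$.

Our bounds do not resolve the free energy close to $m=0$, where the error in Eq.~\eqref{eq:main} is largest.
For small $s$, they therefore do not determine the order of the transition or its critical exponent, and Eq.~\eqref{eq:ssb} is not a sharp estimate of its temperature.
For $s\geq11$, they do not decide whether the jump starts from $m=0$ or from a weakly broken phase, and Ref.~\cite{guan} finds both possibilities at $s=11$.
For the chain, we have not proved that the equilibrium pattern alternates as it does in the trial state.
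These questions, and the effect of the imbalance on real-time breakdown, remain open.

\appendix

\section{Self-averaging and equilibrium states}
\label{app:self}

The first part of this appendix adapts the comparison of quenched and annealed free energies in Refs.~\cite{ackk,he}.
Write $J_\alpha=\sigma(g_\alpha+ig'_\alpha)/\sqrt2$ with standard real Gaussians.
For a fixed state, $\langle H\rangle$ is linear in these variables, with squared gradient
\begin{equation}
2\sigma^2\sum_\alpha|\langle d_\alpha\rangle|^2\leq2\sigma^2\binom Ms\leq2.
\end{equation}
Here we used $\sum_i|\langle c_ib_{j_1}\cdots b_{j_s}\rangle|^2\leq1$, which holds because a normalized linear combination of the $c_i$ has norm one.
Hence $F_M$ is $\sqrt2$-Lipschitz.
The Gaussian concentration inequality~\cite{blm} then gives, for all real $t$,
\begin{equation}
\ln\overline{\exp[t(F_M-\overline{F_M})]}\leq t^2.
\label{eq:gauss}
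\end{equation}
This proves self-averaging.
For $t=-\beta$, it also shows that the quenched and annealed free energies differ by at most $\beta$.
The same argument applies at nonzero $h$, and to the chain with $t^2$ replaced by $Lt^2$.

Let $\varrho$ be a positive operator that depends on the couplings, is supported on $\hat m\in W$, and satisfies $\overline{\Tr\varrho}=1$.
It defines a joint state of the couplings and the fermions.
Its relative entropy with respect to the annealed Gibbs state on $\hat m\in W$ is nonnegative, so
\begin{equation}
\ln\overline{e^{-\beta F_M}}\geq-\beta\,\overline{\Tr\varrho H}-\overline{\Tr\varrho\ln\varrho}.
\end{equation}
Jensen's inequality gives $\overline{\Tr\varrho\ln\varrho}\leq\ln\overline{\Tr\varrho^2}$.
Together with Eq.~\eqref{eq:gauss}, this yields
\begin{equation}
\overline{F_M(T,W)}\leq\overline{\Tr\varrho H}+T\ln\overline{\Tr\varrho^2}+\beta.
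\label{eq:variational}
\end{equation}

To prove Eq.~\eqref{eq:legendre}, we use the standard localization by a partition of unity.
Take finitely many smooth real functions $\chi_i$, supported in windows $W_i$, with $\sum_i\chi_i^2=1$.
The map $X\mapsto\sum_i\chi_i(\hat m)X\chi_i(\hat m)$ multiplies the matrix elements of $A$ by $1-O(M^{-2})$, with a factor that depends only on the rung.
It therefore changes $H$ by $O(\|A\|/M^2)$, and $\overline{\|A\|}=O(M)$ by Eq.~\eqref{eq:tropp} below.

This map is a unital channel, so it does not lower the entropy of a state $\omega$.
Its output is a mixture of states $\omega_i$ supported in $W_i$, with weights $P_i=\Tr\omega\chi_i^2$.
The entropy of this mixture is at most $\sum_iP_iS_{\mathrm{vN}}(\omega_i)+O(1)$.
The free energy of $\omega$ is thus at least the weighted mean of those of the $\omega_i$, up to $O(1)$.

By compactness, we can cover $[-1,1]$ with finitely many arbitrarily narrow windows, each of which nearly attains the supremum in Eq.~\eqref{eq:Fdef} for one of its points.
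This proves the inequality $\geq$ in Eq.~\eqref{eq:legendre}.
The opposite inequality is the variational principle.
Applied to the Gibbs state, the same estimate shows that the distribution of $\hat m$ concentrates on the minimizers of $\F$.

\section{Derivation of the operator relations}
\label{app:conc}

The argument applies to both the two-site model and the chain.
We use only that there are $O(M)$ modes, that each term contains an even number $q$ of them, and that $\sigma^2=O(M^{1-q})$.
Constants $C$ are independent of $M$.

For a set of modes $U\subset\alpha$, write $d_\alpha=\pm d_Ud_{\alpha\setminus U}$.
With the same signs, define
\begin{equation}
X_U=\sum_{\alpha\supset U}\pm J_\alpha d_{\alpha\setminus U}.
\end{equation}
Thus $X_\emptyset=A$ and $X_{\{l\}}=D_l$.
Normal ordering, with $U$ the set of contracted modes, gives
\begin{align}
&AA^\dagger-A^\dagger A+\sum_lD_l^\dagger D_l=\sum_{|U|\geq2}(-1)^{|U|}X_U^\dagger X_U,\nonumber\\
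&\{D_l,D_l^\dagger\}=\sum_{U\ni l,\ |U|\geq2}(-1)^{|U|}X_U^\dagger X_U.
\label{eq:wick}
\end{align}
It is essential that only sets with $|U|\geq2$ remain.

Fix any family $\mathcal U$ of sets of the same size $k\geq2$, and let
\begin{equation}
R_1=\sum_{U\in\mathcal U}X_U^\dagger X_U,\qquad R_2=\sum_{U\in\mathcal U}X_UX_U^\dagger.
\end{equation}
Counting terms gives $\|\overline{R_i}\|\leq CM$.
We claim that
\begin{equation}
\Delta\equiv\max_{i=1,2}\overline{\|R_i-\overline{R_i}\|}\leq C\sqrt M.
\label{eq:Delta}
\end{equation}
We use the matrix Gaussian series inequality~\cite{tropp}.
For fixed $\mathcal D\times\mathcal D$ matrices $Y_\alpha$, it states that
\begin{equation}
\overline{\Bigl\|\sum_\alpha J_\alpha Y_\alpha\Bigr\|}\leq\sqrt{2\sigma^2\mathcal V\ln(2\mathcal D)},
\label{eq:tropp}
\end{equation}
where $\mathcal V$ is the larger of $\|\sum_\alpha Y_\alpha^\dagger Y_\alpha\|$ and $\|\sum_\alpha Y_\alpha Y_\alpha^\dagger\|$.
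In our case, $\ln\mathcal D=O(M)$.

Let primes denote an independent copy of the couplings.
Jensen's inequality bounds $\overline{\|R_1-\overline{R_1}\|}$ by $\overline{\|R_1-R_1'\|}$.
Since $(J\pm J')/\sqrt2$ are again independent copies, polarization bounds the latter by twice the mean norm of
\begin{equation}
\sum_{U\in\mathcal U}X_U^\dagger X'_U=\sum_\alpha J_\alpha^*Y_\alpha,\quad
Y_\alpha=\sum_{U\in\mathcal U,\,U\subset\alpha}\pm d_{\alpha\setminus U}^\dagger X'_U.
\end{equation}
Each $Y_\alpha$ has at most $2^q$ terms, and each $U$ lies in at most $CM^{q-k}$ sets $\alpha$.
The operator Cauchy--Schwarz inequality gives
\begin{align}
\sum_\alpha Y_\alpha^\dagger Y_\alpha&\leq CM^{q-k}R_1',\nonumber\\
\sum_\alpha Y_\alpha Y_\alpha^\dagger&\leq2^q\sum_{|V|=q-k}d_V^\dagger R_2'd_V.
\end{align}
Hence $\sigma^2\mathcal V\leq CM^{1-k}(\|R_1'\|+\|R_2'\|)$.
We apply Eq.~\eqref{eq:tropp} at fixed $J'$ and then average over $J'$.
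The argument for $R_2$ is the same with creation and annihilation operators exchanged.
For $k\geq2$, we obtain $\Delta\leq C\sqrt{M+\Delta}$, which proves Eq.~\eqref{eq:Delta}.

The first line of Eq.~\eqref{eq:wick}, and the sum of the second line over a site, are linear combinations of boundedly many operators of the form $R_1$.
By Markov's inequality, they lie within $M^{3/4}$ of their averages with probability tending to one.
For two sites, counting the terms allowed by the occupations gives, up to $o(M)$,
\begin{equation}
\sum_{l\in c}\overline{D_l^\dagger D_l}=Mrn^s,\qquad
\sum_{l\in b}\overline{D_l^\dagger D_l}=Msr\nu n^{s-1}.
\end{equation}
The opposite ordering replaces $(\nu,n)$ by $(1-\nu,1-n)$.
Since $\delta=rn^s+sr\nu n^{s-1}-w'$, Eq.~\eqref{eq:relations} follows.

\section{Energy and entropy of the trial states}
\label{app:trial}

\subsection{Two sites}

Let $\Pi$ project onto the subspace with $N_c=P_c=\lfloor p_cM_a\rfloor$ and $N_b=P_b=\lfloor p_bM\rfloor$, and let $\mathcal N=\Tr\Pi$.
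For $x=0$, the state $\Pi/\mathcal N$ proves Eq.~\eqref{eq:upper}, so we assume $x>0$.

The number of ordered lists of $k$ disjoint terms that fit in the empty modes of a Fock state in this subspace is
\begin{equation}
\mu_k=\prod_{l=0}^{k-1}(M_a-P_c-l)\binom{M-P_b-sl}{s}.
\end{equation}
After $k$ conversions, the corresponding number for the occupied modes is
\begin{equation}
\mu'_k=\prod_{l=1}^{k}(P_c+l)\binom{P_b+sl}{s}.
\end{equation}
Set $G_k=\Pi A^kA^{\dagger k}\Pi$.
Since the $d_\alpha$ commute, the $k!$ Gaussian pairings contribute equally, and
\begin{equation}
z_k\equiv\overline{\Tr G_k}=\mathcal N\,k!\,\sigma^{2k}\mu_k.
\end{equation}
For $k/M\to x$, this gives $z_{k+1}/z_k=M^2[xw+o(1)]$.

With $k_0=\lfloor xM\rfloor$ and $K=\lfloor\sqrt M\rfloor$, we choose
\begin{equation}
\varrho=BB^\dagger,\qquad
B=\frac1{\sqrt K}\sum_{k=k_0}^{k_0+K-1}\frac{(-1)^k}{\sqrt{z_k}}A^{\dagger k}\Pi.
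\label{eq:trial}
\end{equation}
For large $M$, this operator is supported in any given window around $m=1-2n$.
Different values of $k$ lead to orthogonal rungs, so $\overline{\Tr\varrho}=1$ and
\begin{equation}
\overline{\Tr\varrho H}=-\frac2K\sum_{k=k_0}^{k_0+K-2}\sqrt{\frac{z_{k+1}}{z_k}}
=-2M\sqrt{xw}+o(M).
\label{eq:trialenergy}
\end{equation}
Moreover, $B^\dagger B=K^{-1}\sum_kG_k/z_k$.
Convexity then gives $\overline{\Tr\varrho^2}\leq\max_k\overline{\Tr G_k^2}/z_k^2$.

We evaluate $\overline{\Tr G_k^2}=\overline{\Tr\Pi A^kA^{\dagger k}A^kA^{\dagger k}}$ by Gaussian pairings.
Suppose that $j$ factors of the first $A^k$ pair with the last $A^{\dagger k}$.
Then $j$ factors of the two middle powers also pair with each other, and there are $(k!)^2\binom kj^2$ such pairings.
Each contributes $\sigma^{4k}$ times
\begin{equation}
\sum\Tr\bigl[\Pi\,d_V(d_Ud_U^\dagger)(d_{V'}^\dagger d_{V'})(d_{U'}d_{U'}^\dagger)d_V^\dagger\bigr].
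\end{equation}
Here $V,V'$ run over ordered lists of $j$ terms, $U,U'$ run over ordered lists of $k-j$ terms, and $d_V$ is the product over a list.
The three factors in parentheses are projectors that are diagonal in the Fock basis, so no signs arise.
For each Fock state, there are $\mu_j$ choices of $V$, then $\mu'_j$ choices of $V'$, and $\mu_k/\mu_j$ choices of each of $U$ and $U'$.
Hence
\begin{equation}
\frac{\overline{\Tr G_k^2}}{z_k^2}=\frac1{\mathcal N}\sum_{j=0}^k\binom kj^2\frac{\mu'_j}{\mu_j}.
\end{equation}
The ratio of corresponding factors in $\mu'_j$ and $\mu_j$ increases along the ladder.
It is therefore at most its final value $\eta=w'/w+o(1)$, and
\begin{equation}
\frac{\overline{\Tr G_k^2}}{z_k^2}\leq\frac1{\mathcal N}\sum_{j=0}^k\binom kj^2\eta^j
\leq\frac{(1+\sqrt\eta)^{2k}}{\mathcal N}.
\label{eq:purity}
\end{equation}
Since $\ln\mathcal N=M\mathcal S+o(M)$, Eqs.~\eqref{eq:variational}, \eqref{eq:trialenergy}, and \eqref{eq:purity} prove Eq.~\eqref{eq:upper}.

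\subsection{The chain}

Let $|0\rangle$ be the vacuum of the $d_l$, and set $\psi_{\mathbf k}=\prod_yA_y^{\dagger k_y}|0\rangle$ and $z_{\mathbf k}=\overline{\|\psi_{\mathbf k}\|^2}$.
The site occupations determine $\mathbf k$, so these vectors are orthogonal.
We take each $k_y$ in a window of length $K$ at $xM$, with $x=1/[q(q+1)]$.
Every filling is then at most $qx+o(1)$.
The counting above shows that raising any $k_y$ by one multiplies $z_{\mathbf k}$ by at least
\begin{equation}
M^2[x(1-qx)^q-o(1)]=M^2[\gamma_s/q-o(1)].
\end{equation}
We superpose the vectors $(-1)^{\sum_yk_y}\psi_{\mathbf k}/\sqrt{z_{\mathbf k}}$ with equal weights, as in Eq.~\eqref{eq:trial}.
The resulting vector $\psi$ has $\overline{\|\psi\|^2}=1$ and mean energy at most $-2(L-1)M\sqrt{\gamma_s/q}+o(M)$.

It is a polynomial of degree $D=O(M)$ in the couplings, so Gaussian hypercontractivity gives $\overline{\|\psi\|^4}\leq9^D$~\cite{janson}.
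We insert $\varrho=|\psi\rangle\langle\psi|$ into the chain version of Eq.~\eqref{eq:variational}, let $M\to\infty$, and then let $T\to0$.
Together with self-averaging, this proves Eq.~\eqref{eq:chainupper}.

\section{The symmetric phase at high temperature}
\label{app:high}

We use a standard polymer expansion.
A related expansion for the SYK model appears in Ref.~\cite{gpsz}.
For complex $|\xi|\leq1$, let
\begin{equation}
\Xi(\xi)=\overline{\Tr e^{-\beta H-\xi N_b}}\big/\Tr e^{-\xi N_b}.
\end{equation}
We expand in $H$ by the Dyson series and collect the contributions according to the set of terms $\alpha$ that occur.
A polymer $\mathcal P$ is a set of terms connected through shared modes.
Even operators on disjoint modes commute, and their traces and disorder averages factorize.
Hence $\Xi=\sum\prod_{\mathcal P}\zeta(\mathcal P)$, where the sum runs over collections of polymers with no common modes.

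Each term must occur an even number of times to survive the average, and $\|J_\alpha d_\alpha+\mathrm{H.c.}\|=|J_\alpha|$.
Each $b$ mode in a polymer contributes a factor of at most $2e/|1+e^{-\xi}|\leq2e$.
For large $M$, it follows that
\begin{equation}
|\zeta(\mathcal P)|\leq\bigl[(2e)^s\,\overline{\cosh(\beta|J_\alpha|)-1}\bigr]^{|\mathcal P|}
\leq(C\beta^2\sigma^2)^{|\mathcal P|}.
\end{equation}
A term overlaps at most $\mathcal K$ terms, including itself, with $\sigma^2\mathcal K\leq1+s^2M_a/M$.
It lies in at most $(e\mathcal K)^{k-1}$ polymers of size $k$.
For $\beta$ below a constant that depends only on $r$ and $s$, summing the geometric series gives
\begin{equation}
\sum_{\mathcal P'\text{ overlapping }\mathcal P}|\zeta(\mathcal P')|e^{|\mathcal P'|}\leq|\mathcal P|.
\end{equation}
This is the Koteck\'y--Preiss condition.
It implies that $\ln\Xi$ is analytic for $|\xi|<1$ and that $|\ln\Xi|\leq\sum_{\mathcal P}|\zeta(\mathcal P)|e^{|\mathcal P|}$~\cite{kp}.
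The last sum is $O(M)$.

Cauchy's estimate now bounds the second derivative of $M^{-1}\ln\Xi$ near $\xi=0$ uniformly in $M$.
Setting $\xi=2\beta h$ and using Eq.~\eqref{eq:gauss}, we find that $f(T,h)$ is differentiable at $h=0$.
Since $f$ is even in $h$, we obtain $m_*(T)=0$.

\section{The transition for \texorpdfstring{$s\geq11$}{s>=11}}

\subsection{An excluded value of the order parameter}
\label{app:jump}

We prove Eq.~\eqref{eq:gap} for $T>0$.
The case $T=0$ follows from Eq.~\eqref{eq:m0}, as explained in Sec.~\ref{sec:first}.

Take a minimizer $(p_c,x)$ of Eq.~\eqref{eq:lower} at $n=1/5$, and bound $\delta$ by $srn^{s-1}$.
Replacing $p_c$ by $\min\{p_c,1-p_c\}$ can only lower the resulting expression.
We may thus assume that $\rho=r(1-p_c)\geq r/2$.
We next replace $x$ by $\min\{x,\rho/2\}$.
This decreases neither $x(\rho-x)$ nor the entropy, and the old value of $rx$ is at most eight times the new value of $x(\rho-x)$.
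With $t=sx$ and $F_0=-T[rS(p_c)+\ln2]$, we obtain
\begin{align}
&\F(T,3/5)\geq F_0-E+TI(1/5-t),\nonumber\\
&E=2\sqrt{x(\rho-x)(4/5)^s(1+40s\,4^{-s})}.
\label{eq:candidate}
\end{align}
Equation~\eqref{eq:mixed} gives $\min_m\F\leq F_0$, which settles the case $t=0$.

For $t>0$, we use Eq.~\eqref{eq:upper} with the same $p_c$, a background filling $p_b'$, and $x'=t'/s$ conversions per mode.
The values of $p_b'$ and $t'$ are listed in Table~\ref{tab}.
They satisfy $t'\leq t$, $p_b'\leq1/5-t$, and $p_b'+t'\leq0.11$.
The $c$ filling is at most $3/4$, so $w'/w\leq3\times8^{-s}$.
Hence
\begin{align}
&\min_m\F\leq F_0-E'+T\ell,\qquad \ell=I(p_b')+10^{-6},\nonumber\\
&E'=2\sqrt{x'(\rho-x)(1-p_b'-t')^s}.
\end{align}
We average this bound, with weight $\vartheta=I(1/5-t)/\ell\leq1$, against $\min_m\F\leq F_0$.
This gives
\begin{equation}
\min_m\F\leq F_0-\vartheta E'+TI(1/5-t).
\end{equation}
By Eq.~\eqref{eq:candidate}, it suffices to show that $\vartheta E'>E$.
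Both $T$ and $\rho$ cancel from this condition.
For $s\geq11$, we have $\vartheta E'/E\geq Q(t)/1.0001$, where
\begin{equation}
Q(t)=\frac{I(1/5-t)}{I(p_b')}\sqrt{\frac{t'}t}\left(\frac{1-p_b'-t'}{4/5}\right)^{11/2}.
\end{equation}

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccccc}
Range of $t$ & $p_b'$ & $t'$ & Tangent & Lower bound on $Q$\\
\hline
$(0,1/20]$ & $0.06$ & $t$ & \eqref{eq:tan1} & $1.003$, $1.010$\\
$[1/20,1/12]$ & $0$ & $t$ & \eqref{eq:tan2} & $1.003$, $1.006$\\
$[1/12,1/5]$ & $0$ & $1/12$ & \eqref{eq:tan2} & $1.001$\\
\end{tabular}
\end{ruledtabular}
\caption{Trial parameters used to exclude $|m|=3/5$.
In the first two rows, the last column gives the bounds at the left and right endpoints.
In the third row, the bound holds over the whole range.}
\label{tab}
\end{table}

The convex function $I$ lies above its tangents at $1/5$ and $1/7$, so
\begin{subequations}
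\begin{align}
I(1/5-t)&\geq0.19274+1.386\,t,
\label{eq:tan1}\\
I(1/5-t)&\geq0.18064+1.7917\,t.
\label{eq:tan2}
\end{align}
\end{subequations}
We also use $I(0.06)<0.46619$ and $I(0)<0.69315$.
In the first two rows of Table~\ref{tab}, the resulting lower bound on $Q$ is log-concave in $t$, so only the endpoints need to be checked.
The last factor of $Q$ exceeds $2.4277$, $1.7974$, $2.5732$, and $2.1142$ at these four endpoints, which gives the listed values.
In the third row, the inequality of arithmetic and geometric means gives
\begin{equation}
Q(t)\geq\frac{2\times2.1142}{0.69315}\sqrt{\frac{0.18064\times1.7917}{12}}>1.001.
\end{equation}
Thus $Q(t)>1.001$ for $0<t\leq1/5$, which proves Eq.~\eqref{eq:gap}.

\subsection{Coexistence temperature at large \texorpdfstring{$s$}{s}}
\label{app:Tc}

Choosing $p_c=1/2$ in Eq.~\eqref{eq:T1} and applying Eq.~\eqref{eq:gamma} with $r/2$ in place of $r$ gives
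\begin{equation}
T_1\ln2\geq\sqrt{\gamma_s}\,\Lambda\geq\Lambda/\sqrt{e(s+2)}.
\label{eq:T1lower}
\end{equation}

At $T_{\mathrm c}$, one minimizer has $n>1/5$.
Equation~\eqref{eq:lower2} then gives
\begin{equation}
\min_m\F+T_{\mathrm c}(1+r)\ln2\geq T_{\mathrm c}I(n)-\sqrt2\Lambda(4/5)^{s/2}.
\label{eq:smallbranch}
\end{equation}
A maximizer of Eq.~\eqref{eq:T1} has $p_c\leq1/2$, $x\leq r(1-p_c)/2$, and $sx\leq1/(s+1)$.
With $p_b=0$, it therefore has $w'/w\leq3s^{-s}$, and the last term of Eq.~\eqref{eq:upper} is at most $Ts^{-s/2}$.
If $T_{\mathrm c}<T_1$, comparing Eqs.~\eqref{eq:upper} and \eqref{eq:smallbranch} yields
\begin{equation}
(T_1-T_{\mathrm c})\ln2\leq\sqrt2\Lambda(4/5)^{s/2}+T_1s^{-s/2}.
\label{eq:Tclower}
\end{equation}

The other minimizer has $n<1/5$.
By Eqs.~\eqref{eq:lower} and \eqref{eq:mixed}, some admissible parameters at this filling satisfy
\begin{equation}
T_{\mathrm c}[I(p_b)+rI(p_c)]\leq2\sqrt{xw}+2\sqrt s\,\Lambda\,5^{-(s-1)/2}.
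\end{equation}
Since $1-n\leq(1-p_b)(1-sx)$, the definition of $T_1$ gives
\begin{equation}
2\sqrt{xw}\leq e^{-sp_b/2}\,T_1[\ln2+rI(p_c)].
\end{equation}
Moreover, $I(p_b)\geq I(1/5)>1/6$, so
\begin{equation}
\frac{\ln2+rI(p_c)}{I(p_b)+rI(p_c)}\leq1+6S(p_b)\leq e^{6S(p_b)}.
\end{equation}
The maximum of $S(p)-sp/12$ is $\ln(1+e^{-s/12})$.
We thus obtain
\begin{equation}
T_{\mathrm c}\leq T_1(1+e^{-s/12})^6+12\sqrt s\,\Lambda\,5^{-(s-1)/2}.
\label{eq:Tcupper}
\end{equation}
Equations~\eqref{eq:T1lower}, \eqref{eq:Tclower}, and \eqref{eq:Tcupper} prove Eq.~\eqref{eq:Tc}, because $\sqrt s\,(4/5)^{s/2}=O(e^{-s/12})$.

Finally, the left-hand side of Eq.~\eqref{eq:smallbranch} is nonpositive, and $I(n)\geq m^2/2$.
The smaller coexisting value of the order parameter therefore satisfies $m^2=O(\sqrt s\,(4/5)^{s/2})$, uniformly in $r$.

\begin{thebibliography}{99}

\bibitem{lian} B.~Lian, Quantum breakdown model: From many-body localization to chaos with scars, Phys. Rev. B \textbf{107}, 115171 (2023).

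\bibitem{guankatsura} K.~Guan and H.~Katsura, Exactly solvable disorder-free quantum breakdown model: Spectrum, thermodynamics, and dynamics, arXiv:2603.17379.

\bibitem{kawabata} K.~Kawabata, K.~Guan, and H.~Katsura, Chiral quantum chaos around exponentially many zero modes in the quantum breakdown model, arXiv:2609.39404.

\bibitem{guan} K.~Guan, Spontaneous particle--hole symmetry breaking in a disordered two-site quantum breakdown model, arXiv:2610.24669.

\bibitem{haldarshenoy} A.~Haldar and V.~B.~Shenoy, Strange half-metals and Mott insulators in Sachdev--Ye--Kitaev models, Phys. Rev. B \textbf{98}, 165135 (2018).

\bibitem{kim} J.~Kim, I.~R.~Klebanov, G.~Tarnopolsky, and W.~Zhao, Symmetry breaking in coupled SYK or tensor models, Phys. Rev. X \textbf{9}, 021043 (2019).

\bibitem{hts} A.~Haldar, O.~Tavakol, and T.~Scaffidi, Variational wave functions for Sachdev--Ye--Kitaev models, Phys. Rev. Research \textbf{3}, 023020 (2021).

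\bibitem{ho} M.~B.~Hastings and R.~O'Donnell, Optimizing strongly interacting fermionic Hamiltonians, arXiv:2110.10701.

\bibitem{bkm} A.~Basu, P.~K.~Kothari, and S.~Midha, Sharp bounds on ground state energy of the SYK model, arXiv:2607.27185.

\bibitem{he} Y.~He, Free energy and spectral edge of the SYK model, arXiv:2607.18998.

\bibitem{ackk} E.~R.~Anschuetz, C.-F.~Chen, B.~T.~Kiani, and R.~King, Strongly interacting fermions are non-trivial yet non-glassy, arXiv:2408.15699.

\bibitem{gpsz} D.~Gamarnik, F.~Pernice, A.~Schmidhuber, and A.~Zlokapa, The free energy limit of the SYK model at high temperature, arXiv:2605.02768.

\bibitem{yang} C.~N.~Yang, Concept of off-diagonal long-range order and the quantum phases of liquid He and of superconductors, Rev. Mod. Phys. \textbf{34}, 694 (1962).

\bibitem{christiansen} M.~R.~Christiansen, A correlational bound for eigenvalues of fermionic 2-body operators, arXiv:2505.21167.

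\bibitem{blm} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities} (Oxford University Press, 2013), Theorem~5.5.

\bibitem{tropp} J.~A.~Tropp, An introduction to matrix concentration inequalities, Found. Trends Mach. Learn. \textbf{8}, 1 (2015), Theorem~4.1.1.

\bibitem{janson} S.~Janson, \emph{Gaussian Hilbert Spaces} (Cambridge University Press, 1997), Chap.~5.

\bibitem{kp} R.~Koteck\'y and D.~Preiss, Cluster expansion for abstract polymer models, Commun. Math. Phys. \textbf{103}, 491 (1986); S.~Friedli and Y.~Velenik, \emph{Statistical Mechanics of Lattice Systems} (Cambridge University Press, 2017), Chap.~5.

\end{thebibliography}
\end{document}
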